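\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage{lmodern}

\newtheoremstyle{named}{3pt}{3pt}{\itshape}{}{\bfseries}{.}{.5em}{\thmnote{#3}}
\theoremstyle{named}
\newtheorem*{named}{}
\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{para}[theorem]{}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Hm}{\mathscr{H}}
\newcommand{\Lm}{\mathscr{L}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\ext}{{\textstyle\bigwedge_m}}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\Tan}{Tan}
\DeclareMathOperator{\ap}{ap}

\begin{document}

\title{A short proof of the sharp lower bound on the mean curvature integral
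with critical power for varifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Menne proved that, for $m \geq 2$, round spheres minimise the integral of the
$m$-th power of the mean curvature among nonzero, compactly supported, $m$
dimensional integral varifolds in $\R^{m+1}$ whose first variation has no
singular part. This note gives a short proof by optimal transport and an
elementary maximum principle. It needs neither second order rectifiability nor
any regularity estimate, and it applies in every codimension to rectifiable
varifolds of density at least one.
\end{abstract}

\section*{Introduction}

\subsubsection*{Overview}
The mean curvature vector $h$ of a closed $m$ dimensional submanifold of
$\R^n$ satisfies $\int |h|^m \ud \Hm^m \geq m^m \Hm^m(\mathbf{S}^m)$. This is
due to Fenchel \cite{Fen29} for curves, to Willmore \cite{Wil68} for surfaces,
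and to Chen \cite{Che71} in general. For integral varifolds with $m=2$, the
inequality follows from the monotonicity identity, see Kuwert and Sch\"atzle
\cite[Appendix~A]{KS04}. A related sharp bound on the area of varifolds of
bounded mean curvature is due to Almgren \cite{Alm86}, see also Santilli
\cite{San20}.

Menne extended the inequality to integral varifolds with $2 \leq m = n-1$, see
\cite{Men12} and \cite[24.1]{Men23}. His proof follows the classical one by
means of the Gauss map. It must therefore show that the normals of supporting
hyperplanes at a null set of points form a null set. This takes maximum
estimates, a weak Harnack inequality, and a separate study of points of
infinite density \cite[\S\S\,16--23]{Men23}. The proof also uses his second
order rectifiability theorem \cite{Men13} and Brakke's perpendicularity
theorem \cite[5.8]{Bra78}. None of these results is needed below.

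\subsection*{Description of results}
The following hypothesis will be in force; for the notation see
Section~\ref{sec:notation}.

\begin{named}[General hypothesis]
Suppose $m$ and $n$ are integers, $1 \leq m < n$, $V$ is a nonzero $m$
dimensional rectifiable varifold in $\R^n$, $\spt \|V\|$ is compact,
$\boldsymbol{\Theta}^m(\|V\|,x) \geq 1$ for $\|V\|$ almost all $x$,
$h \in \mathbf{L}_m(\|V\|,\R^n)$, and
\[
  \delta V(g) = - \int h \bullet g \ud \|V\|
  \quad \text{for $g \in \mathscr{D}(\R^n,\R^n)$}.
\]
\end{named}

\begin{named}[Sharp lower bound, see \ref{thm:main} and \ref{cor:menne}]
If $V$ and $h$ satisfy the general hypothesis, then
\[
  m^m \Hm^m(\mathbf{S}^m) \leq \int |h|^m \ud \|V\|.
\]
\end{named}

This contains Menne's theorem. Only the normal part of $h$ is in fact needed,
and the multiplicity may be omitted from the integral. His area formula for
the Gauss map \cite[23.1]{Men23} is bypassed and not reproved.

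\subsubsection*{Method}
If the inequality failed, there would be a probability measure on the varifold
whose density with respect to $\Hm^m$ exceeds $m^{-m}|h|^m/\Hm^m(\mathbf{S}^m)$
everywhere. Replace the inverse of the Gauss map by the optimal transport of a
radial measure on a ball to this measure. Null sets of the varifold then
receive no mass, by construction. The coarea formula shows that the dual
potential is touched from below, at almost every point of the varifold, by a
smooth convex function whose Laplacian along $V$ exceeds $1$ at that point. A
smoothed maximum of finitely many of these functions then has a Laplacian with
positive integral, which is impossible.

\subsubsection*{Related work}
Transport between a submanifold and a radial measure on an ambient ball,
followed by the inequality between trace and determinant on each normal fibre,
is the method of Brendle and Eichmair \cite{BE23} for the Michael--Simon
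inequality; an earlier transport proof is due to Castillon \cite{Cas10}. Gaudet
\cite{Gau26}, Tsiamis \cite{Tsi26}, and Santilli \cite{San26} recently carried
this method over to varifolds, and theirs are the closest earlier arguments.
They obtain isoperimetric and Sobolev inequalities, which yield the present
bound through H\"older's inequality only with a smaller constant. All three
work on a cover by submanifolds of class~$2$, supplied for integral varifolds
by \cite{Men13}. They then have to compare the pointwise Hessian on these
submanifolds with the distributional Laplacian on the varifold.

The present argument differs in three respects. The target measure is built
from the mean curvature. Alexandrov's theorem is applied only in the Euclidean
ball, so that the maximum principle \ref{thm:max} can replace both the cover
and the comparison. Finally, a slowly decaying source density makes the
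tangential part of $h$ negligible, see \ref{lem:density}.

\subsection*{Organisation of the paper}
Sections \ref{sec:notation} and \ref{sec:prelim} fix the notation and state
the three classical theorems to be used. Sections \ref{sec:max} and
\ref{sec:density} are elementary and independent of each other.
Section~\ref{sec:main} completes the proof.

\section{Notation} \label{sec:notation}

The notation is mostly that of Federer \cite{Fed69} and Allard \cite{All72}.
Inner products of vectors and of linear maps are written with $\bullet$, the
open ball with centre $a$ and radius $r$ is $\mathbf{U}(a,r)$, and
$t^+ = \sup\{t,0\}$. Hessians are regarded as symmetric endomorphisms of
$\R^n$, and $I$ is the identity. If $B$ is such an endomorphism with
nonnegative eigenvalues, then $\|\ext B\|$ is the product of the $m$ largest of
them. Abbreviate
\[
  \sigma = \Hm^m(\mathbf{S}^m) = (m+1)\boldsymbol{\alpha}(m+1).
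\]

\begin{para} \label{setting}
Suppose $V$ and $h$ satisfy the general hypothesis. Rectifiability provides a
Borel set $M \subset \spt\|V\|$, covered by countably many $m$ dimensional
submanifolds $M_i$ of class $1$, such that $\|V\|$ has a density
$\theta \geq 1$ with respect to the restriction of $\Hm^m$ to $M$, see
\cite[3.5]{All72}. In particular, $0 < \Hm^m(M) < \infty$, and $\Hm^m$ and
$\|V\|$ have the same null sets in $M$. The tangent plane $T(x)$ of $V$ equals
$\Tan(M_i,x)$ for $\Hm^m$ almost all $x \in M \cap M_i$. Take $T$ and $h$ to be
Borel functions defined on all of $M$, denote by $P(x)$ the orthogonal
projection onto $T(x)$, and let $h^\perp = (I-P)h$.

For smooth $\phi : \R^n \to \R$ and $x \in M$, define the Laplacian along $V$
by
\[
  L\phi(x) = P(x) \bullet D^2\phi(x) + h(x) \bullet \nabla\phi(x).
\]
Testing $\delta V$ with a field that equals $\nabla\phi$ near $\spt\|V\|$
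yields
\begin{equation} \label{eq:zero}
  \int L\phi \ud\|V\| = 0.
\end{equation}
The first variation will enter only through this equation.
\end{para}

\section{Preliminaries} \label{sec:prelim}

Besides the theorems of Lusin and Rademacher, the proof quotes the following
three results.

\begin{theorem}[Brenier \cite{Bre91}, McCann {\cite[Main Theorem]{McC95}}]
\label{thm:brenier}
Suppose $\nu$ and $\lambda$ are Borel probability measures on $\R^n$ and $\nu$
is absolutely continuous with respect to $\Lm^n$.

Then there exists a convex function $\psi : \R^n \to \R \cup \{\infty\}$,
finite and differentiable $\nu$ almost everywhere, such that
$\nu(\{\xi : \nabla\psi(\xi) \in E\}) = \lambda(E)$ for every Borel set $E$.
\end{theorem}

\begin{theorem}[Alexandrov, see {\cite[14.25]{Vil09}}] \label{thm:alexandrov}
Suppose $\psi$ is a real valued convex function on an open ball $U$ in $\R^n$.

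Then there exist a Borel set $X \subset U$ with $\Lm^n(U \setminus X) = 0$, on
which $\psi$ is differentiable, and nonnegative symmetric endomorphisms
$B(\xi)$, depending in a Borel way on $\xi \in X$, such that, as $\eta \to 0$,
\begin{align*}
  \psi(\xi+\eta) &= \psi(\xi) + \nabla\psi(\xi) \bullet \eta
    + \tfrac12\, \eta \bullet B(\xi)\eta + o(|\eta|^2), \\
  \nabla\psi(\xi+\eta) &= \nabla\psi(\xi) + B(\xi)\eta + o(|\eta|),
\end{align*}
where the second equation is restricted to $\xi+\eta \in X$.
\end{theorem}

\begin{theorem}[Coarea formula, see {\cite[3.2.22]{Fed69}}] \label{thm:coarea}
Suppose $M$ is as in \ref{setting}, $W$ is a bounded Borel subset of $\R^n$,
$F : W \to M$ is Lipschitzian, and $g$ is a nonnegative Borel function on $W$.

Then
\[
  \int_W g \, \|\ext \ap DF\| \ud\Lm^n
  = \int_M \int_{F^{-1}\{x\}} g \ud\Hm^{n-m} \ud\Hm^m x.
\]
\end{theorem}

\begin{remark} \label{rem:coarea}
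The formula persists if $F$, instead of being Lipschitzian, is differentiable
relative to $W$ at every point of $W$. Indeed, $F$ is then continuous and
bounded, so $W$ is the increasing union of the relatively closed sets
\[
  W_j = \{\xi \in W :
  \text{$|F(\zeta)-F(\xi)| \leq j|\zeta-\xi|$ for all $\zeta \in W$}\},
\]
and \ref{thm:coarea} applies to each $F|W_j$.
\end{remark}

\section{A maximum principle} \label{sec:max}

This section shows that a function cannot be touched from below by strictly
subharmonic barriers at almost every point of $V$, see \ref{thm:max}. Barriers
for convex conjugates are then constructed in \ref{lem:barrier}.

\begin{definition}
Suppose $u : \R^n \to \R$, $a \in \R^n$, and $0 < R < \infty$.

Then an \emph{$R$ barrier for $u$ at $a$} is a smooth convex function
$\phi : \R^n \to \R$ with $|\nabla\phi| \leq R$, $\phi(a) = u(a)$, and
$\phi(x) < u(x)$ for $x \neq a$.
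\end{definition}

\begin{theorem} \label{thm:max}
Suppose $V$, $h$, $M$, and $L$ are as in \ref{setting}, $u : \R^n \to \R$ is
continuous, $0 < R < \infty$, $Z$ is a Borel subset of $M$, and at each
$a \in Z$ there is an $R$ barrier $\phi_a$ for $u$ with $L\phi_a(a) > 1$.

Then
\[
  \|V\|(Z) \leq R \int_{M \setminus Z} |h| \ud\|V\|.
\]
\end{theorem}

\begin{proof}
By Lusin's theorem, one may assume that $Z$ is compact and nonempty and that
$P|Z$ and $h|Z$ are continuous. For $a \in Z$, the set
$\{x \in Z : L\phi_a(x) \leq 1\}$ is then compact and omits $a$, so $u-\phi_a$
has a positive lower bound on it. After adding a small positive constant to
$\phi_a$, one has
\[
  \phi_a(a) > u(a), \qquad
  L\phi_a(x) > 1 \quad \text{whenever $x \in Z$ and $\phi_a(x) > u(x)$}.
\]
Finitely many of the open sets $\{x : \phi_a(x) > u(x)\}$ cover $Z$; call the
corresponding functions $\phi_1,\ldots,\phi_N$. It follows that
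\begin{equation} \label{eq:active}
  L\phi_i(x) > 1 \quad
  \text{whenever $x \in Z$ and $\phi_i(x) = \max_j \phi_j(x)$}.
\end{equation}

For positive integers $k$, define
\[
  v_k = k^{-1} \log \sum_{i=1}^N \exp(k\phi_i), \qquad
  w_{k,i} = \exp(k\phi_i) \Big/ \sum_{j=1}^N \exp(k\phi_j).
\]
The weights $w_{k,i}$ are positive with sum $1$, and differentiation gives
\[
  L v_k = \sum_{i=1}^N w_{k,i} L\phi_i
  + k \sum_{i=1}^N w_{k,i} |P(\nabla\phi_i - \nabla v_k)|^2
  \geq \sum_{i=1}^N w_{k,i} L\phi_i.
\]
Since $\phi_i$ is convex and $|\nabla\phi_i| \leq R$, this implies
$Lv_k \geq -R|h|$ on $M$. Moreover, $w_{k,i}(x) \to 0$ as $k \to \infty$ unless
$\phi_i(x) = \max_j \phi_j(x)$, so \eqref{eq:active} yields
$\liminf_{k\to\infty} Lv_k \geq 1$ on $Z$. By \eqref{eq:zero} and Fatou's
lemma,
\[
  0 = \liminf_{k\to\infty} \int Lv_k \ud\|V\|
  \geq \|V\|(Z) - R \int_{M \setminus Z} |h| \ud\|V\|. \qedhere
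\]
\end{proof}

\begin{remark}
Gluing local subsolutions by a smoothed maximum is a classical device, compare
Richberg \cite{Ric68}. The maximum of two weak subsolutions on a varifold is
treated in \cite[18.7]{Men23}.
\end{remark}

\begin{lemma} \label{lem:barrier}
Suppose $U = \mathbf{U}(0,R)$, $\psi$, $X$, and $B$ are as in
\ref{thm:alexandrov},
\[
  u(x) = \sup\{x \bullet \zeta - \psi(\zeta) : \zeta \in U\}
  \quad \text{for $x \in \R^n$},
\]
$\xi \in X$, $a = \nabla\psi(\xi)$, $\varepsilon > 0$, and
$A = (B(\xi)+\varepsilon I)^{-1}$.

Then $u$ is real valued and Lipschitzian, and there is an $R$ barrier $\phi$
for $u$ at $a$ with $\nabla\phi(a) = \xi$ and $D^2\phi(a) = A$.
\end{lemma}

\begin{proof}
By convexity, $\psi(\zeta) \geq \psi(\xi) + a \bullet (\zeta-\xi)$ for
$\zeta \in U$. Hence $u(a) = a \bullet \xi - \psi(\xi)$, and $u$ is real valued
with Lipschitz constant at most $R$. Choose $r > 0$ so small that
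$|\eta|^2 \leq r^2\|A\|$ implies
\begin{equation} \label{eq:upper}
  \xi+\eta \in U, \qquad
  \psi(\xi+\eta) \leq \psi(\xi) + a \bullet \eta
  + \tfrac12\, \eta \bullet A^{-1}\eta.
\end{equation}
Define
\[
  \phi(a+z) = u(a) + \xi \bullet z + r(r^2 + z \bullet Az)^{1/2} - r^2
  \quad \text{for $z \in \R^n$}.
\]
This function is smooth and convex and has the required value and derivatives
at $a$. Given $z \neq 0$, let
\[
  q = z \bullet Az, \qquad t = r(r^2+q)^{-1/2}, \qquad \eta = tAz,
\]
so that $0 < t < 1$ and $|\eta|^2 \leq t^2 q \|A\| \leq r^2\|A\|$. Then
$\nabla\phi(a+z) = \xi+\eta \in U$. Taking $\zeta = \xi+\eta$ in the definition
of $u$, and using \eqref{eq:upper} and $(1-t/2)(1+t) > 1$, one obtains
\[
  u(a+z) - u(a) - \xi \bullet z \geq (t - t^2/2)q > \frac{tq}{1+t}
  = \phi(a+z) - u(a) - \xi \bullet z. \qedhere
\]
\end{proof}

\section{A radial density} \label{sec:density}

The next lemma provides the source measure of the transport. It is also where
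the sharp constant arises.

\begin{lemma} \label{lem:density}
Suppose $1 \leq m < n$ and $\kappa > 0$.

Then there exist $0 < R < \infty$ and a Borel function $\rho$ on $\R^n$,
positive on $\mathbf{U}(0,R)$ and zero elsewhere, with
$\int \rho \ud\Lm^n = 1$ and the following property.

If $T$ is an $m$ dimensional subspace of $\R^n$, $p \in T$, $b \in \R^n$, and
$b^\perp$ is the component of $b$ in $T^\perp$, then
\[
  \Big( \int_{p+T^\perp} \big((1 - b \bullet \xi)^+\big)^m \rho(\xi)
  \ud\Hm^{n-m}\xi \Big)^{1/m}
  \leq \sigma^{-1/m}|b^\perp| + \kappa(1+|b|).
\]
\end{lemma}

\begin{proof}
Let $\rho(\xi) = c(1+|\xi|^2)^{-n/2}$ for $|\xi| < R$, where $c$ normalises the
integral. As $(1+|\xi|^2)^{-n/2}$ is not integrable over $\R^n$, one has
$c \to 0$ as $R \to \infty$. Fix $R$ such that
\[
  c \int_{\R^{n-m}} (1+|y|^2)^{-n/2} \ud\Lm^{n-m}y \leq \kappa^m.
\]
With $s = (1+|p|^2)^{1/2}$, there holds
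\[
  (1 - b \bullet (p+y))^+ \leq (1+|b|)s + (-b^\perp \bullet y)^+,
  \qquad \rho(p+y) \leq \rho(y)
\]
for $y \in T^\perp$. By Minkowski's inequality, it is therefore enough to prove
\[
  \int_{T^\perp} s^m \rho(p+y) \ud\Hm^{n-m}y \leq \kappa^m, \qquad
  \int_{T^\perp} \big((e \bullet y)^+\big)^m \rho(y) \ud\Hm^{n-m}y
  = \sigma^{-1}
\]
for unit vectors $e \in T^\perp$. The inequality follows from
$\rho(p+y) \leq c(s^2+|y|^2)^{-n/2}$ upon substituting $sy$ for $y$.

In polar coordinates on $T^\perp$, the second integral depends on the radial
function $\rho$ only through $\int_0^\infty \rho(te)t^{n-1} \ud t$. This
quantity is the same for all radial probability densities on $\R^n$. One may
thus replace $\rho(y)$ by $\exp(-\pi|y|^2)$, and the integral becomes
$\int_0^\infty t^m \exp(-\pi t^2) \ud t$ by Fubini's theorem. This equals
$\sigma^{-1}$, because $\exp(-\pi|\cdot|^2)$ has integral $1$ over $\R^{m+1}$.
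\end{proof}

\section{The sharp lower bound} \label{sec:main}

The results of the two preceding sections are now linked by the transport map.

\begin{theorem} \label{thm:main}
Suppose $V$, $h$, $M$, and $h^\perp$ are as in \ref{setting}.

Then
\[
  m^m \sigma \leq \int_M |h^\perp|^m \ud\Hm^m \leq \int |h|^m \ud\|V\|.
\]
\end{theorem}

\begin{proof}
The second inequality holds because $\theta \geq 1$. Suppose the first one
fails. By dominated convergence, there is $\kappa > 0$ such that the positive
function
\[
  f = m^{-m} \big( \sigma^{-1/m}|h^\perp| + \kappa(1+|h|) \big)^m
\]
satisfies $\gamma = \int_M f \ud\Hm^m < 1$. Take $R$ and $\rho$ from
\ref{lem:density}, let $U = \mathbf{U}(0,R)$, and define probability measures
by
\[
  \nu(E) = \int_E \rho \ud\Lm^n, \qquad
  \lambda(E) = \gamma^{-1} \int_{M \cap E} f \ud\Hm^m.
\]
Note that $\lambda$ and $\|V\|$ have the same null sets.

Take $\psi$ from \ref{thm:brenier}. Being convex and finite almost everywhere
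in $U$, it is finite on $U$. Associate $X$, $B$, and $u$ with $\psi|U$ as in
\ref{thm:alexandrov} and \ref{lem:barrier}, and let $F = \nabla\psi|X$. After
removing a null set from $X$, the continuous map $F$ takes values in $M$.
Define
\[
  G = \big\{ \xi \in X : \|\ext B(\xi)\| \,
  \big((1 - h(F(\xi)) \bullet \xi)^+\big)^m < m^m \big\}.
\]
After removing a further null set from $X$, the set $G$ is a countable union of
compact sets. Hence $Z = F(G)$ is a Borel subset of $M$.

\medskip
\emph{Step 1. At each $a \in Z$ there is an $R$ barrier $\phi$ for $u$ with
$L\phi(a) > 1$.}

Choose $\xi \in G$ with $F(\xi) = a$. If $\varepsilon > 0$ is small, then
$A = (B(\xi)+\varepsilon I)^{-1}$ satisfies
\[
  m \|\ext A^{-1}\|^{-1/m} > 1 - h(a) \bullet \xi
\]
by the definition of $G$. Let $e_1,\ldots,e_m$ be an orthonormal basis of
$T(a)$ and $\tau = e_1 \wedge \cdots \wedge e_m$. The positive definite matrix
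$(e_i \bullet Ae_j)$ has trace $P(a) \bullet A$. Its determinant
$\tau \bullet (\ext A)\tau$ is at least the smallest eigenvalue of $\ext A$,
which is $\|\ext A^{-1}\|^{-1}$. By the inequality between arithmetic and
geometric means, the barrier from \ref{lem:barrier} satisfies
\[
  L\phi(a) = P(a) \bullet A + h(a) \bullet \xi
  \geq m \|\ext A^{-1}\|^{-1/m} + h(a) \bullet \xi > 1.
\]

\emph{Step 2. For $\Hm^m$ almost all $x \in M$, there is $p \in T(x)$ with
$F^{-1}\{x\} \subset p + T(x)^\perp$.}

By Rademacher's theorem, almost every $x \in M$ lies on some $M_i$ such that
$\Tan(M_i,x) = T(x)$ and $u|M_i$ is differentiable at $x$. Let $p \in T(x)$ be
its gradient there. If $F(\xi) = x$, then $u(y) - \xi \bullet y \geq -\psi(\xi)$
for all $y$, with equality at $y = x$. Hence $P(x)\xi = p$.

\medskip
\emph{Step 3. The set $E = M \setminus Z$ has $\|V\|$ measure zero.}

The set $W = F^{-1}(E)$ does not meet $G$. Using in turn the transport
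property, the definition of $G$, the coarea formula \ref{rem:coarea}, and
Step~2 together with \ref{lem:density}, one estimates
\begin{align*}
  \lambda(E) &= \int_W \rho \ud\Lm^n \\
  &\leq m^{-m} \int_W \|\ext B(\xi)\| \,
    \big((1 - h(F(\xi)) \bullet \xi)^+\big)^m \rho(\xi) \ud\Lm^n\xi \\
  &= m^{-m} \int_E \int_{F^{-1}\{x\}}
    \big((1 - h(x) \bullet \xi)^+\big)^m \rho(\xi)
    \ud\Hm^{n-m}\xi \ud\Hm^m x \\
  &\leq \int_E f \ud\Hm^m = \gamma\,\lambda(E).
\end{align*}
Since $\gamma < 1$, it follows that $\lambda(E) = 0$, hence $\|V\|(E) = 0$.

\medskip
By Steps 1 and 3, the maximum principle \ref{thm:max} gives $\|V\|(Z) = 0$.
Thus $\|V\|(M) = 0$, contrary to $V \neq 0$.
\end{proof}

\begin{remark}
That null sets of the varifold do not affect the transport is also exploited in
\cite[2.5]{San26}. Step~3 is a counterpart of the fibre estimate of Brendle and
Eichmair \cite{BE23}, with the Jacobian taken in the opposite direction.
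\end{remark}

\begin{corollary}[for $2 \leq m = n-1$, Menne {\cite[24.1]{Men23}}]
\label{cor:menne}
Suppose $1 \leq m < n$, $\Omega$ is an open subset of $\R^n$, $V$ is a nonzero
$m$ dimensional integral varifold in $\Omega$, $\spt\|V\|$ is compact,
$\mathbf{h}(V;\cdot) \in \mathbf{L}_m^{\mathrm{loc}}(\|V\|,\R^n)$, and
$\delta V(g) = -\int \mathbf{h}(V;\cdot) \bullet g \ud\|V\|$ for
$g \in \mathscr{D}(\Omega,\R^n)$.

Then
\[
  (m+1)\boldsymbol{\alpha}(m+1)\, m^m
  \leq \int |\mathbf{h}(V;\cdot)|^m \ud\|V\|.
\]
\end{corollary}

\begin{proof}
Extend $V$ by zero to $\R^n$. Multiplying test fields by a member of
$\mathscr{D}(\Omega,\R)$ that equals $1$ near $\spt\|V\|$ shows that the
extension satisfies the general hypothesis with $h = \mathbf{h}(V;\cdot)$. Now
apply \ref{thm:main}.
\end{proof}

\begin{remark}
The constant is optimal for all $m$ and $n$, since a unit sphere in an $m+1$
dimensional subspace of $\R^n$ has area $\sigma$ and satisfies $|h| = m$.
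\end{remark}

\begin{thebibliography}{McC95}

\bibitem[All72]{All72}
W.~K. Allard. On the first variation of a varifold.
\emph{Ann. of Math. (2)}, 95:417--491, 1972.

\bibitem[Alm86]{Alm86}
F.~Almgren. Optimal isoperimetric inequalities.
\emph{Indiana Univ. Math. J.}, 35:451--547, 1986.

\bibitem[BE23]{BE23}
S.~Brendle and M.~Eichmair. Proof of the Michael--Simon--Sobolev inequality
using optimal transport. \emph{J. Reine Angew. Math.}, 804:1--10, 2023.

\bibitem[Bra78]{Bra78}
K.~A. Brakke. \emph{The motion of a surface by its mean curvature}.
Princeton University Press, 1978.

\bibitem[Bre91]{Bre91}
Y.~Brenier. Polar factorization and monotone rearrangement of vector-valued
functions. \emph{Comm. Pure Appl. Math.}, 44:375--417, 1991.

\bibitem[Cas10]{Cas10}
P.~Castillon. Submanifolds, isoperimetric inequalities and optimal
transportation. \emph{J. Funct. Anal.}, 259:79--103, 2010.

\bibitem[Che71]{Che71}
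B.-Y. Chen. On a theorem of Fenchel--Borsuk--Willmore--Chern--Lashof.
\emph{Math. Ann.}, 194:19--26, 1971.

\bibitem[Fed69]{Fed69}
H.~Federer. \emph{Geometric measure theory}. Springer, 1969.

\bibitem[Fen29]{Fen29}
W.~Fenchel. \"Uber Kr\"ummung und Windung geschlossener Raumkurven.
\emph{Math. Ann.}, 101:238--252, 1929.

\bibitem[Gau26]{Gau26}
M.~Gaudet. Alexandrov's theorem for integral varifolds and applications to
geometric inequalities. arXiv:2609.20628, 2026.

\bibitem[KS04]{KS04}
E.~Kuwert and R.~Sch\"atzle. Removability of point singularities of Willmore
surfaces. \emph{Ann. of Math. (2)}, 160:315--357, 2004.

\bibitem[McC95]{McC95}
R.~J. McCann. Existence and uniqueness of monotone measure-preserving maps.
\emph{Duke Math. J.}, 80:309--323, 1995.

\bibitem[Men12]{Men12}
U.~Menne. A sharp lower bound on the mean curvature integral with critical
power for integral varifolds (announcement).
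\emph{Oberwolfach Rep.}, 9:2253--2256, 2012.

\bibitem[Men13]{Men13}
U.~Menne. Second order rectifiability of integral varifolds of locally bounded
first variation. \emph{J. Geom. Anal.}, 23:709--763, 2013.

\bibitem[Men23]{Men23}
U.~Menne. A sharp lower bound on the mean curvature integral with critical
power for integral varifolds. arXiv:2310.01754, 2023.

\bibitem[Ric68]{Ric68}
R.~Richberg. Stetige streng pseudokonvexe Funktionen.
\emph{Math. Ann.}, 175:257--286, 1968.

\bibitem[San20]{San20}
M.~Santilli. Normal bundle and Almgren's geometric inequality for singular
varieties of bounded mean curvature.
\emph{Bull. Math. Sci.}, 10:2050008, 2020.

\bibitem[San26]{San26}
M.~Santilli. The optimal isoperimetric inequality for varifolds.
arXiv:2609.24716, 2026.

\bibitem[Tsi26]{Tsi26}
R.~Tsiamis. The sharp isoperimetric inequality for varifolds in codimension
two. arXiv:2609.22447, 2026.

\bibitem[Vil09]{Vil09}
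C.~Villani. \emph{Optimal transport: old and new}. Springer, 2009.

\bibitem[Wil68]{Wil68}
T.~J. Willmore. Mean curvature of immersed surfaces.
\emph{An. \c{S}ti. Univ. ``Al. I. Cuza'' Ia\c{s}i Sec\c{t}. I a Mat.},
14:99--103, 1968.

\end{thebibliography}

\end{document}
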